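\documentclass[10pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\calG}{\mathcal G}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\Kbar}{\overline K}
\newcommand{\FFbar}{\overline{\FF}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\tors}{{\operatorname{tors}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

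\begin{document}
\title{The theorems of Mordell--Weil and Faltings over large algebraic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field and let $F$ be the subfield of $\Kbar$ fixed by $e$ random elements of $\Gal(\Kbar/K)$. We prove that, almost surely, for every simple abelian variety $A/F$ of dimension $g$, a saturated $\End_F(A)$-stable subgroup of $A(F)$ of finite rank $r$ is finitely generated if and only if $r<2g(e-1)$. The case $r=0$ is the dichotomy for torsion conjectured by Geyer and Jarden. We also prove that Faltings' isogeny theorem holds over $F$ exactly when $e\geq 2$, and that all isogeny classes over $F$ are finite exactly when $e\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

An abelian variety over a number field $K$ obeys three basic theorems. Its group of rational points is finitely generated, its endomorphisms can be read off from its Tate modules, and its isogeny class is finite. All three fail over an algebraic closure $\Kbar$. We determine how much of each survives over a random field between $K$ and $\Kbar$.

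Write $\Gal_K=\Gal(\Kbar/K)$ and let $e$ be a positive integer. A tuple $\sigma=(\sigma_1,\ldots,\sigma_e)\in\Gal_K^e$ has a fixed field $\Kbar(\sigma)$. The words ``almost all'' refer to the Haar probability measure on $\Gal_K^e$. Almost all of these fields are pseudo-algebraically closed, and over almost all of them every non-zero abelian variety has infinite rank, by a theorem of Frey and Jarden \cite[Theorem 9.1]{FJ74}. So the Mordell--Weil theorem can only hold for subgroups of finite rank.

The rank of an abelian group $\Lambda$ is $\dim_\QQ(\Lambda\otimes\QQ)$. Call a subgroup $\Lambda$ of $A(F)$ \emph{saturated} if $A(F)/\Lambda$ is torsion-free. The only saturated subgroup of rank zero is $A(F)_\tors$. Geyer and Jarden \cite{GJ78} conjectured that for $F=\Kbar(\sigma)$ and $A\neq 0$ this group is almost always infinite when $e=1$ and almost always finite when $e\geq 2$. For number fields, the second assertion is due to Jacobson and Jarden \cite{JJ01} and the first to Zywina \cite{Zyw16}. Jarden and Petersen \cite{JP19} then treated finitely generated fields of characteristic zero, and a preprint of Chen \cite{Che26} treats all characteristics.

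Our main theorem shows that this dichotomy is the first case of a law that holds in every rank.

\begin{thm}\label{T:MW}
Let $K$ be a number field and $e\geq 1$. For almost all $\sigma\in\Gal_K^e$, the field $F=\Kbar(\sigma)$ has the following property. Let $A$ be a simple abelian variety over $F$ of dimension $g\geq 1$, and let $\Lambda$ be a saturated subgroup of $A(F)$ of finite rank $r$ that is stable under $\End_F(A)$. Then $\Lambda$ is finitely generated if and only if
\[
r<2g(e-1).
\]
\end{thm}

Since $A(F)$ has infinite rank, we obtain an invariant of the abstract Mordell--Weil group.

\begin{cor}
For almost all $\sigma\in\Gal_K^e$ and every abelian variety $A$ over $F=\Kbar(\sigma)$ with $\End_F(A)=\ZZ$, the least rank of a subgroup of $A(F)$ that is not finitely generated is $2(e-1)\dim A$.
\end{cor}

The closest earlier results in positive rank concern divisible points. Jarden and Petersen \cite{JP22} (for $e\geq2$) and Asayama \cite{Asa26} showed that $A(F)$ has no non-zero divisible point. Asayama and Taguchi \cite{AT24} showed that over fields of this kind the Mordell--Weil group modulo torsion can fail to be free. The idea of applying Kummer theory to a random $\sigma$ belongs to that line of work. What is new here is the exact threshold.

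The theorems of Faltings have thresholds as well.

\begin{thm}\label{T:Faltings}
Let $K$ be a number field. For almost all $\sigma\in\Gal_K^e$, the following hold for all abelian varieties $A$ and $B$ over $F=\Kbar(\sigma)$.
\begin{enumerate}
\item If $e\geq 2$, then for every prime $\ell$ the $\Gal_F$-module $V_\ell(A)$ is semisimple and
\[
\Hom_F(A,B)\otimes\ZZ_\ell=\Hom_{\Gal_F}(T_\ell(A),T_\ell(B)).
\]
\item If $e\geq 3$, then only finitely many abelian varieties over $F$, up to isomorphism, are isogenous to $A$ over $F$.
\end{enumerate}
\end{thm}

Neither bound on $e$ can be lowered. Let $G_\ell$ denote the Zariski closure of the image of $\Gal_K$ in $\GL(V_\ell(A))$.

\begin{thm}\label{T:sharp}
Let $A$ be an abelian variety over a number field $K$.
\begin{enumerate}
\item Suppose that $A$ is an elliptic curve without complex multiplication. Then the equality in Theorem~\ref{T:Faltings}(a), with $B=A$, fails for every $\sigma\in\Gal_K$. The isogeny class of $A$ over $\Kbar(\sigma)$ is infinite for almost all $\sigma\in\Gal_K^2$.
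\item Suppose that for all large $\ell$, the group $G_\ell$ is connected and has no simple factor of type $A_1$ over $\Qbar_\ell$. Then the isogeny class of $A$ over $\Kbar(\sigma)$ is finite for almost all $\sigma\in\Gal_K^2$.
\end{enumerate}
\end{thm}

Part (b) applies, for instance, when $G_\ell=\GSp_{2g}$ with $g\geq 2$. A threshold of the same kind was found by Frey and Jarden \cite{FJ05}: for $K=\QQ$, almost all fields $\Kbar(\sigma)$ contain infinitely many singular $j$-invariants when $e\leq 3$, and finitely many when $e\geq 4$.

All of these results are unconditional, but they concern number fields and almost all $\sigma$ only. They fall short of Larsen's conjecture \cite{Lar03} that $A(\Kbar(\sigma))$ has infinite rank for \emph{every} $\sigma$, about which we prove nothing. The case $r=0$ of Theorem~\ref{T:MW} is quoted from \cite{JJ01} and \cite{Zyw16} and is not reproved.

\subsection{Kummer theory}
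As in \cite{Zyw16}, we work on one coset of a normal subgroup at a time and use the Borel--Cantelli lemmas. A coset of a closed subgroup of $\Gal_K^e$ always carries its invariant probability measure $\mu$.

Let $A$ be a simple abelian variety over $K$ of dimension $g$, and put $\OO=\End_K(A)$. Let $\Gamma\subseteq A(K)$ be a free $\OO$-submodule whose rank as an abelian group is $r\geq 1$. For $\sigma\in\Gal_K^e$, define
\[
\Gamma_\sigma=\{P\in A(\Kbar(\sigma)) : mP\in\Gamma\text{ for some }m\geq 1\}.
\]
This group is finitely generated if and only if $\Gamma_\sigma/\Gamma$ is finite. Let $K_\infty$ be the field generated over $K$ by all torsion points of $A$.

\begin{prop}\label{P:Kummer}
Fix $\beta\in\Gal_K^e$. For each prime $\ell$, let $U_\ell$ be the set of $\sigma$ in the coset $\Gal_{K_\infty}^e\beta$ for which $\Gamma_\sigma/\Gamma$ has an element of order $\ell$.
\begin{enumerate}
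\item The events $U_\ell$ are independent.
\item If $r\geq 2g(e-1)$, then $\mu(U_\ell)\geq 1/\ell$ for all $\ell$ in a set $\calS$ of positive density.
\item Suppose that $r<2g(e-1)$ and that $A(\Kbar(\beta))_\tors$ is finite. Then $\mu(U_\ell)\leq 4g/\ell^2$ for all large $\ell$. Moreover, for each $\ell$, the $\ell$-primary part of $\Gamma_\sigma/\Gamma$ is finite for almost all $\sigma$ in the coset.
\end{enumerate}
\end{prop}

We now deduce Theorem~\ref{T:MW}. Suppose first that $r\geq 2g(e-1)$. By (a), (b) and the second Borel--Cantelli lemma, almost all $\sigma$ in each coset lie in infinitely many $U_\ell$, so $\Gamma_\sigma/\Gamma$ is infinite. Suppose next that $r<2g(e-1)$. Then $e\geq 2$, so $A(\Kbar(\beta))_\tors$ is finite for almost all $\beta$ by \cite{JJ01}. For such $\beta$, part (c) and the first Borel--Cantelli lemma show that $\Gamma_\sigma/\Gamma$ is finite for almost all $\sigma$ in the coset. By Fubini's theorem, for almost all $\sigma\in\Gal_K^e$,
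\begin{equation}\label{E:dichotomy}
\Gamma_\sigma\text{ is finitely generated}\iff r<2g(e-1).
\end{equation}
For $\Gamma=0$, the same statement holds by \cite{JJ01} and \cite[Theorem 1.1]{Zyw16}.

There are countably many triples $(K',A,\Gamma)$ as above with $K'/K$ finite, and a null set of $\Gal_{K'}^e$ is a null set of $\Gal_K^e$. So for almost all $\sigma$, the equivalence \eqref{E:dichotomy} holds for every triple with $K'\subseteq F=\Kbar(\sigma)$.

Now take $A/F$ and $\Lambda$ as in the theorem. Choose $P_1,\ldots,P_s\in\Lambda$ forming a basis of $\Lambda\otimes\QQ$ over the division algebra $\End_F(A)\otimes\QQ$. They span a free $\End_F(A)$-module $\Gamma$, and $\Lambda=\Gamma_\sigma$ because $\Lambda$ is saturated. The variety $A$, its $F$-endomorphisms and the $P_i$ are all defined over a finite extension $K'\subseteq F$ of $K$, over which $A$ is simple. Theorem~\ref{T:MW} follows.

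\subsection{Galois representations}\label{SS:reps}
Now let $A$ be any abelian variety over $K$ of dimension $g\geq 1$, and put $n=2g$. The Galois actions on $T_\ell(A)$ and $A[\ell]$ give representations
\[
\rho_{\ell^\infty}\colon\Gal_K\to\GL_n(\ZZ_\ell),\qquad \rho_\ell\colon\Gal_K\to\GL_n(\FF_\ell).
\]

\begin{prop}\label{P:algebra}
Let $e\geq 2$. There are a finite Galois extension $L/K$ and a constant $c$ such that the following hold on every coset of $\Gal_L^e$ in $\Gal_K^e$, for every prime $\ell$.
\begin{enumerate}
\item For almost all $\sigma$, the $\QQ_\ell$-algebra generated by the $\rho_{\ell^\infty}(\sigma_i)$ contains $\rho_{\ell^\infty}(\Gal_L)$.
\item Let $W_\ell$ be the set of $\sigma$ for which the $\FF_\ell$-algebra generated by the $\rho_\ell(\sigma_i)$ does not contain $\rho_\ell(\Gal_L)$. Then $\mu(W_\ell)\leq c\,\ell^{1-e}$.
\item If $e=2$ and $A$ satisfies the hypothesis of Theorem~\ref{T:sharp}(b), then $\mu(W_\ell)\leq c\,\ell^{-2}$.
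\end{enumerate}
\end{prop}

To deduce Theorems~\ref{T:Faltings} and~\ref{T:sharp}(b), we use the following results of Faltings for an abelian variety $A$ over a number field $K_1$; see \cite{Fal83}, \cite[Chapters IV and VI]{FW} and \cite{Zar85}.
\begin{itemize}
\item The module $V_\ell(A)$ is semisimple, and $\End_{K_1}(A)\otimes\ZZ_\ell=\End_{\Gal_{K_1}}(T_\ell(A))$.
\item For all large $\ell$, the $\ZZ_\ell$-algebra generated by $\rho_{\ell^\infty}(\Gal_{K_1})$ is the full commutant of $\End_{K_1}(A)$ in $\End(T_\ell(A))$.
\item The isogeny class of $A$ over $K_1$ is finite.
\end{itemize}

By the countability argument above, it suffices to treat one abelian variety $A$ over $K$. Replacing $A$ by $A\times B$, it also suffices to treat endomorphisms. Put $F=\Kbar(\sigma)$ and $K_1=F\cap L$, so that $\Gal_{K_1}=\Gal_F\cdot\Gal_L$. Let $S_\ell\subseteq R_\ell$ be the $\ZZ_\ell$-algebras generated by $\rho_{\ell^\infty}(\Gal_F)$ and $\rho_{\ell^\infty}(\Gal_{K_1})$.

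By Proposition~\ref{P:algebra}(a), for almost all $\sigma$ we have $S_\ell\otimes\QQ=R_\ell\otimes\QQ$ for every $\ell$. Hence $V_\ell(A)$ is a semisimple $\Gal_F$-module, and
\[
\End_F(A)\otimes\ZZ_\ell\subseteq\End_{\Gal_F}(T_\ell(A))=\End_{\Gal_{K_1}}(T_\ell(A))=\End_{K_1}(A)\otimes\ZZ_\ell\subseteq\End_F(A)\otimes\ZZ_\ell.
\]
This proves Theorem~\ref{T:Faltings}(a).

Assume now that $e\geq 3$, or that we are in the situation of Theorem~\ref{T:sharp}(b). Then $\sum_\ell\mu(W_\ell)$ converges. So for almost all $\sigma$, the algebras $S_\ell$ and $R_\ell$ have the same image in $\End(A[\ell])$ for all large $\ell$. For large $\ell$ the algebra $R_\ell$ is a commutant, so $R_\ell\cap\ell\End(T_\ell(A))=\ell R_\ell$. Thus $R_\ell=S_\ell+\ell R_\ell$, and $R_\ell=S_\ell$ by Nakayama's lemma. Every $S_\ell$ has finite index in $R_\ell$, so there is an integer $m\geq 1$ with $mR_\ell\subseteq S_\ell$ for all $\ell$.

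An isogeny $B\to A$ over $F$ identifies $\prod_\ell T_\ell(B)$ with an open $\Gal_F$-stable subgroup $M$ of $\prod_\ell T_\ell(A)$. The group $M'=(\prod_\ell R_\ell)M$ is stable under $\Gal_{K_1}$, so it is the adelic Tate module of an abelian variety $A'$ isogenous to $A$ over $K_1$. Since $mM'\subseteq M\subseteq M'$, the variety $B$ is isomorphic over $F$ to the quotient of $A'$ by a subgroup of $A'[m]$. There are finitely many choices for $A'$ and for the subgroup. This proves Theorems~\ref{T:Faltings}(b) and~\ref{T:sharp}(b).

It remains to prove Theorem~\ref{T:sharp}(a). The commutant of a single $2\times 2$ matrix has rank at least two, whereas $\End_{\Kbar}(A)=\ZZ$. This gives the first assertion. By Serre's open image theorem \cite{Ser72}, the group $\Gal_K$ maps onto $\prod_{\ell>\ell_0}\GL_2(\FF_\ell)$ for some $\ell_0$. For $\ell>\ell_0$, consider the event that $\sigma_1$ and $\sigma_2$ preserve a common line $C_\ell\subseteq A[\ell]$. These events are independent. By inclusion--exclusion, each has probability at least
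\[
\frac{\ell+1}{(\ell+1)^2}-\binom{\ell+1}{2}\frac{1}{\ell^2(\ell+1)^2}=\frac{2\ell-1}{2\ell(\ell+1)}\geq\frac1{2\ell}.
\]
So almost surely infinitely many of them occur. The resulting curves $A/C_\ell$ are isogenous to $A$ over $\Kbar(\sigma)$. They are pairwise non-isomorphic, because $A$ has no endomorphism of degree $\ell\ell'$ for distinct primes $\ell$ and $\ell'$.

\section{Counting generators}\label{S:generators}

This section bounds the dimension of the set of tuples that fail to generate. The argument is a version for algebraic groups of the usual sum over maximal subgroups in the study of random generation of finite groups, as in \cite{KL90}.

Let $k$ be an algebraically closed field and let $H$ be a connected closed subgroup of $\GL_{n,k}$. Let $b=(b_1,\ldots,b_e)$ be a tuple of elements of $\GL_n(k)$ that normalize $H$. Let $\calR$ be the $k$-algebra generated by $H$ and the $b_i$. Define $Z(H,b)$ to be the set of tuples
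\[
(x_1,\ldots,x_e)\in b_1H\times\cdots\times b_eH
\]
that generate a proper subalgebra of $\calR$. Equivalently, the algebra they generate does not contain $H$.

That algebra is spanned by the words of length less than $n^2$ in the $x_i$. So $Z(H,b)$ is cut out in $\prod_i b_iH$ by the vanishing of minors, whose number and degrees are bounded in terms of $n$ and $e$.

\begin{thm}\label{T:dimension}
Suppose that $k=\CC$, that $H$ is reductive, and that $H$ has finite index in the group $G$ generated by $H$ and the $b_i$. Let $e\geq 2$.
\begin{enumerate}
\item We have $\dim Z(H,b)\leq e\dim H-(e-1)$.
\item If $e=2$, $G=H$, and $\PGL_2$ is not a quotient of $H$, then $\dim Z(H,b)\leq 2\dim H-2$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $x\in Z(H,b)$ and let $P$ be the Zariski closure of the group generated by the $x_i$. The group $P$ lies in the algebra generated by the $x_i$, so it does not contain $H$. Hence $\dim P<\dim H$.

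Suppose that the unipotent radical $U$ of $P$ is non-trivial. By Borel and Tits \cite[\S3]{BT71}, there is a proper parabolic subgroup $Q$ of $H$ that is preserved by every automorphism of $H$ preserving $U$. Then $P\subseteq N_G(Q)$. The groups $N_G(Q)$ have dimension less than $\dim H$ and lie in finitely many conjugacy classes.

Suppose instead that $U$ is trivial. Then $P$ is the Zariski closure of a compact subgroup, which can be conjugated into a fixed maximal compact subgroup of $G$. A compact Lie group has only countably many conjugacy classes of closed subgroups \cite[\S1.7]{Pal60}.

There are therefore countably many closed subgroups $P_j$ of $G$, each with $c_j:=\dim H-\dim P_j\geq 1$, such that $Z(H,b)$ is covered by the constructible sets
\[
Y_j=\bigcup_{y\in G}(yP_jy^{-1})^e.
\]
The set $Y_j$ is the image of a bundle over $G/N_G(P_j)$ with fiber $P_j^e$. Hence
\begin{equation}\label{E:dimY}
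\dim Y_j\leq e\dim P_j+\dim G/N_G(P_j)\leq e\dim H-(e-1)c_j.
\end{equation}
Since $\CC$ is uncountable, each irreducible component of $Z(H,b)$ lies in the closure of a single $Y_j$. This proves (a).

For (b), by \eqref{E:dimY} we need only consider those $j$ with $c_j=1$. Then $H$ acts on the smooth rational curve $H/P_j$, which gives a homomorphism $H\to\PGL_2$. Its image is connected, reductive and proper, so it is a torus. Thus $P_j$ contains the derived group of $H$ and is normal in $H$. It follows that $Y_j=P_j^2$, which has dimension $2\dim H-2$.
\end{proof}

\section{Proof of Proposition~\ref{P:Kummer}}

Let $P_1,\ldots,P_s$ be an $\OO$-basis of $\Gamma$. Write $T_\ell=T_\ell(A)$, $V_\ell=V_\ell(A)$ and $\Gamma_\ell=\Gamma\otimes\ZZ_\ell$. We shall attach to $\sigma$ a homomorphism whose kernel modulo $\ell^m$ measures $\Gamma_\sigma/\Gamma$, and then show that it is a random matrix.

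\subsection{The Kummer image}
For $P\in\Gamma$, choose points $P^{(m)}\in A(\Kbar)$ with $P^{(0)}=P$ and $\ell P^{(m+1)}=P^{(m)}$. For $\tau\in\Gal_{K_\infty}$, the element $(\tau P^{(m)}-P^{(m)})_m$ of $T_\ell$ does not depend on this choice. We obtain a continuous homomorphism
\[
\kappa_\ell\colon\Gal_{K_\infty}\to\Hom_\OO(\Gamma,T_\ell)\cong T_\ell^s.
\]

\begin{thm}[Ribet, Bertrand]\label{T:Ribet}
The image of $\kappa_\ell$ is open for every $\ell$, and $\kappa_\ell$ is surjective for all large $\ell$.
\end{thm}

In \cite{Rib79} and \cite{Ber88} this is proved, using the theorems of Faltings and Serre, for a rational point that generates a Zariski dense subgroup of an abelian variety. The point $(P_1,\ldots,P_s)$ of $A^s$ has this property. Indeed, the closure of the group it generates is a subgroup defined over $K$. If it were proper, then it would be killed by a non-zero $K$-homomorphism $A^s\to A$, since $A$ is simple. That would be an $\OO$-linear relation among the $P_i$.

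The image of $\prod_\ell\kappa_\ell$ is an abelian profinite group, so it is the product of its pro-$\ell$ parts. The $\kappa_\ell$ are therefore independent random variables on $\Gal_{K_\infty}$.

\subsection{A random homomorphism}
Every $\sigma$ in our coset acts on the torsion points as $\beta$ does. So the map
\[
\partial\colon T_\ell\to T_\ell^e,\qquad t\mapsto((\sigma_i-1)t)_i
\]
and the group $A(\Kbar(\sigma))_\tors$ do not depend on $\sigma$. Let $C_\ell$ be the cokernel of $\partial$. It is a module over $\OO\otimes\ZZ_\ell$.

For $P\in\Gamma$, let $\delta_{\sigma,\ell}(P)\in C_\ell$ be the class of the tuple whose $i$-th entry is $(\sigma_iP^{(m)}-P^{(m)})_m$. Changing the $P^{(m)}$ changes this tuple by an element of $\partial(T_\ell)$. We thus obtain a well-defined $\OO\otimes\ZZ_\ell$-linear map
\[
\delta_{\sigma,\ell}\colon\Gamma_\ell\to C_\ell.
\]

\begin{lemma}\label{L:exact}
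For each $m\geq 1$, there is an exact sequence
\[
0\to A(\Kbar(\sigma))[\ell^m]\to(\Gamma_\sigma/\Gamma)[\ell^m]\to\Gamma/\ell^m\Gamma\xrightarrow{\ \delta_{\sigma,\ell}\ }C_\ell/\ell^mC_\ell.
\]
\end{lemma}

\begin{proof}
The middle map sends the class of $Q$ to that of $\ell^mQ$. Its kernel is represented by the $\ell^m$-torsion points of $A(\Kbar(\sigma))$, and these inject because $\Gamma$ is torsion-free. Its image consists of the classes of those $P\in\Gamma$ that lie in $\ell^mA(\Kbar(\sigma))$. This condition says that $P^{(m)}+t$ is fixed by every $\sigma_i$ for some $t\in A[\ell^m]$. That is the same as $\delta_{\sigma,\ell}(P)\in\ell^mC_\ell$.
\end{proof}

\begin{lemma}\label{L:random}
As $\sigma$ varies over the coset, the maps $\delta_{\sigma,\ell}$ are independent random variables. Each is uniformly distributed on a coset of an open subgroup of $\Hom_\OO(\Gamma,C_\ell)$. For large $\ell$, it is uniformly distributed on the whole group.
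\end{lemma}

\begin{proof}
Write $\sigma_i=\tau_i\beta_i$ with $\tau_i\in\Gal_{K_\infty}$. The points $\beta_iP^{(m)}$ form another compatible system of roots of $P$, and
\[
\sigma_iP^{(m)}-P^{(m)}=\big(\tau_i(\beta_iP^{(m)})-\beta_iP^{(m)}\big)+\big(\beta_iP^{(m)}-P^{(m)}\big).
\]
So $\delta_{\sigma,\ell}-\delta_{\beta,\ell}$ is the image of $(\kappa_\ell(\tau_i))_i$ under the map $\Hom_\OO(\Gamma,T_\ell^e)\to\Hom_\OO(\Gamma,C_\ell)$. This map is surjective because $\Gamma$ is free. The lemma now follows from Theorem~\ref{T:Ribet} and the independence of the $\kappa_\ell$.
\end{proof}

By Lemma~\ref{L:exact}, we have $\sigma\in U_\ell$ if and only if $A(\Kbar(\beta))[\ell]\neq 0$ or $\delta_{\sigma,\ell}$ is not injective modulo $\ell$. Proposition~\ref{P:Kummer}(a) follows from Lemma~\ref{L:random}.

\subsection{The size of the matrix}
Let $E$ be the center of the division algebra $D=\OO\otimes\QQ$. Write $[E:\QQ]=f$ and $[D:E]=d^2$. The module $V_\ell$ is free over $E\otimes\QQ_\ell$, of rank $2g/f$ \cite[Theorem 2.1.1]{Rib76}. In particular $f\leq 2g$. Put
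\[
u=\frac{r}{df}=ds,\qquad v=\frac{2g(e-1)}{df}.
\]
Then $u\geq 1$, and $r<2g(e-1)$ if and only if $u<v$.

Let $\ell$ be large. Then
\[
\OO/\ell\OO\cong\prod_{\lambda\mid\ell}M_d(\FF_\lambda),
\]
where $\lambda$ runs over the primes of $E$ above $\ell$. The simple module $\FF_\lambda^d$ occurs $u$ times in $\Gamma/\ell\Gamma$ and $2g/(df)$ times in $A[\ell]$. In particular $v$ is an integer.

Suppose that $A(\Kbar(\beta))[\ell]=0$. Then $\partial$ is injective modulo $\ell$, so $\FF_\lambda^d$ occurs $v$ times in $C_\ell/\ell C_\ell$. By Lemma~\ref{L:random}, the reduction of $\delta_{\sigma,\ell}$ is uniformly distributed in
\begin{equation}\label{E:matrices}
\Hom_\OO(\Gamma/\ell\Gamma,\,C_\ell/\ell C_\ell)\cong\prod_{\lambda\mid\ell}\Hom_{\FF_\lambda}(\FF_\lambda^u,\FF_\lambda^v).
\end{equation}
It is injective if and only if each of its components is injective.

We now prove (b), so assume $u\geq v$. Let $\calS$ be the set of large primes that split completely in $E$. It has positive density by the Chebotarev density theorem. Take $\ell\in\calS$. If $A(\Kbar(\beta))[\ell]\neq 0$ or $u>v$, then $\mu(U_\ell)=1$. Otherwise any one component in \eqref{E:matrices} is a uniform $u\times u$ matrix over $\FF_\ell$. It is singular with probability
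\[
1-\prod_{i=1}^u(1-\ell^{-i})\geq\frac1\ell.
\]

Finally we prove (c), so assume $u\leq v-1$ and that $A(\Kbar(\beta))_\tors$ is finite. Then \eqref{E:matrices} applies for all large $\ell$. A uniform linear map $\FF_q^u\to\FF_q^v$ kills a given line with probability $q^{-v}$. So it fails to be injective with probability at most
\[
\frac{q^u-1}{q-1}\,q^{-v}\leq 2q^{u-1-v}\leq 2q^{-2}.
\]
There are at most $f\leq 2g$ primes $\lambda$ above $\ell$, and hence $\mu(U_\ell)\leq 4g/\ell^2$.

Now let $\ell$ be any prime. Since $A(\Kbar(\beta))[\ell^\infty]$ is finite, $\partial$ is injective. So $C_\ell\otimes\QQ$ is free over $E\otimes\QQ_\ell$ of rank $dv$, while $\Gamma_\ell\otimes\QQ$ is free of rank $du$. The algebra $D\otimes\QQ_\ell$ is a product of central simple algebras over the factors of $E\otimes\QQ_\ell$. Hence there is an injective $D\otimes\QQ_\ell$-linear map $\Gamma_\ell\otimes\QQ\to C_\ell\otimes\QQ$.

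The non-injective maps therefore form a proper algebraic subset of the $\QQ_\ell$-vector space $\Hom_\OO(\Gamma,C_\ell)\otimes\QQ$. Such a subset has measure zero. By Lemma~\ref{L:random}, the map $\delta_{\sigma,\ell}$ is injective for almost all $\sigma$. For such $\sigma$, the snake lemma identifies its kernel modulo $\ell^m$ with the $\ell^m$-torsion of its cokernel, whose order is bounded independently of $m$. By Lemma~\ref{L:exact}, the $\ell$-primary part of $\Gamma_\sigma/\Gamma$ is finite. \qed

\section{Proof of Proposition~\ref{P:algebra}}

We return to the notation of \S\ref{SS:reps}.

\subsection{The monodromy groups}

\begin{thm}[Serre, Wintenberger]\label{T:Serre}
There are a finite Galois extension $L/K$ and an integer $N$ with the following properties.
\begin{enumerate}
\item For every $\ell$, the inverse image in $\Gal_K$ of the identity component $G_\ell^\circ$ is $\Gal_L$.
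\item The groups $G_\ell^\circ$ are reductive. After choosing embeddings $\QQ_\ell\subseteq\CC$, they lie in finitely many conjugacy classes of subgroups of $\GL_{n,\CC}$.
\item For all large $\ell$, the Zariski closure $\calG_\ell$ of $\rho_{\ell^\infty}(\Gal_L)$ in $\GL_{n,\ZZ_\ell}$ is a reductive group scheme with connected fibers, and $\rho_{\ell^\infty}(\Gal_L)$ has index at most $N$ in $\calG_\ell(\ZZ_\ell)$.
\end{enumerate}
\end{thm}

Part (a) is in \cite[\#133]{Ser00}. It is also shown there that the conjugacy class in $\GL_{n,\CC}$ of a maximal torus of $G_\ell^\circ$ does not depend on $\ell$. Reductivity is due to Faltings. Part (b) follows, since the weights of a faithful representation leave only finitely many possibilities for the root datum, and they determine the representation once the root datum is given. For (c), see \cite{Win02} and \cite[\#137]{Ser00}, or \cite{Zyw19}.

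For large $\ell$, let $H_\ell$ be the special fiber of $\calG_\ell$. It is normalized by $\rho_\ell(\Gal_K)$, because $\Gal_L$ is normal in $\Gal_K$. Since $\calG_\ell$ is smooth, part (c) gives
\begin{equation}\label{E:order}
|\rho_\ell(\Gal_L)|\geq N^{-1}|H_\ell(\FF_\ell)|\geq N^{-1}(\ell-1)^{\dim H_\ell}.
\end{equation}

Embed $\GL_n$ in affine space of dimension $n^2+1$ in the usual way. The closure of $\calG_\ell$ in projective space is flat over $\ZZ_\ell$, so the degree of $H_\ell$ is at most that of $G_\ell^\circ$. By (b), this degree is bounded. Consequently the ideal of $H_\ell$ is generated by boundedly many polynomials of bounded degree.

\subsection{Proof of Proposition~\ref{P:algebra}}
Fix $\beta\in\Gal_K^e$ and work on the coset $\beta\Gal_L^e$. There are finitely many cosets, so the constants may depend on $\beta$.

For (a), identify $\Qbar_\ell$ with $\CC$ and apply Theorem~\ref{T:dimension}(a) to $H=G_\ell^\circ$ and $b_i=\rho_{\ell^\infty}(\beta_i)$. We find a non-zero regular function $\phi$ on $H^e$ such that $\phi(h_1,\ldots,h_e)=0$ whenever $(b_ih_i)_i\in Z(H,b)$. Since $H$ is connected, every open subgroup of the $\ell$-adic Lie group $\rho_{\ell^\infty}(\Gal_L)^e$ is Zariski dense in $H^e$. So $\phi$ restricts to an analytic function on this Lie group that vanishes on no non-empty open set. Its zero set therefore has measure zero. This proves (a).

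For (b) and (c), let $Z_\ell=Z(H_\ell,b)$, formed over $\FFbar_\ell$ with $b_i=\rho_\ell(\beta_i)$. It is defined over $\FF_\ell$. Put $\gamma=e-1$ in case (b) and $\gamma=2$ in case (c).

\begin{lemma}\label{L:transfer}
For all large $\ell$, we have $\dim Z_\ell\leq e\dim H_\ell-\gamma$.
\end{lemma}

Grant the lemma for the moment. The variety $Z_\ell$ is cut out by boundedly many equations of bounded degree. By \cite[Theorem 2.1]{Zyw16}, with B\'ezout's theorem to bound the number of components, we get
\[
|Z_\ell(\FF_\ell)|=O(\ell^{e\dim H_\ell-\gamma}).
\]
If $\sigma\in W_\ell$, then $(\rho_\ell(\sigma_i))_i$ lies in $Z_\ell(\FF_\ell)$. This tuple is uniformly distributed on a set of size $|\rho_\ell(\Gal_L)|^e$. By \eqref{E:order},
\[
\mu(W_\ell)\leq\frac{|Z_\ell(\FF_\ell)|}{|\rho_\ell(\Gal_L)|^e}=O(\ell^{-\gamma})
\]
for all large $\ell$. Enlarging $c$ takes care of the remaining primes. \qed

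\subsection{Proof of Lemma~\ref{L:transfer}}
Suppose that the inequality fails for infinitely many $\ell$, and choose a non-principal ultrafilter on the set of these primes. The ultraproduct of the fields $\FFbar_\ell$ is isomorphic to $\CC$. For ideals with boundedly many generators of bounded degree, primality and dimension are first-order conditions on the coefficients \cite{vdDS84}. So the $H_\ell$ have as ultraproduct a connected closed subgroup $H$ of $\GL_{n,\CC}$, whose dimension and Lie algebra are the ultraproducts of those of the $H_\ell$. Let $b_i\in\GL_n(\CC)$ be the ultraproduct of the $\rho_\ell(\beta_i)$. We check the hypotheses of Theorem~\ref{T:dimension}.

The $b_i$ normalize $H$. Any word in the $\beta_i$ that lies in $\Gal_L$ gives a word in the $b_i$ that lies in $H$. Hence $H$ has finite index in the group generated by $H$ and the $b_i$.

A representation of dimension at most $\ell$ of a connected reductive group in characteristic $\ell$ is semisimple \cite{Jan97}. So for $\ell\geq n$, every $H_\ell$-stable subspace of $\FFbar_\ell^n$ has a stable complement. This is a first-order property, so $H$ acts semisimply on $\CC^n$. The action is faithful, and therefore $H$ is reductive.

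In case (c), the group $G_\ell$ is connected, so $L=K$ and the $b_i$ lie in $H$. The group $H_\ell$ has the same root datum as $G_\ell$, and only finitely many root data occur. For large $\ell$, it follows that $\Lie H_\ell$ is, over $\FFbar_\ell$, the direct sum of its center and simple ideals of dimension at least $8$. So it has no perfect quotient of dimension $3$. The same is then true of $\Lie H$, and $\PGL_2$ is not a quotient of $H$.

Finally, a tuple in $\prod_ib_iH$ lies in $Z(H,b)$ exactly when some element of $H$ is outside the span of its words of length less than $n^2$. This condition is first-order, so $Z(H,b)$ is the ultraproduct of the $Z_\ell$. Hence $\dim Z(H,b)>e\dim H-\gamma$, which contradicts Theorem~\ref{T:dimension}. \qed

\end{document}
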